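# A short proof of the Hyde–Villa characterisation of cone points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyde and Villa characterised the cone points of an arbitrary set $E\subset\mathbb R^n$, up to an $\mathcal H^d$-null set, by the finiteness of a square function of content $\beta$-numbers. We give a short proof that uses only textbook facts. It also weakens the sufficient condition and determines the exact range of exponents.

## 1. Introduction

### Definitions

Fix integers $1\le d<n$ and any set $E\subset\mathbb R^n$. Balls $B(x,r)\subset\mathbb R^n$ and discs $D(u,r)\subset\mathbb R^d$ are open, and $r(B)$ is the radius of $B$. A *plane* is an affine $d$-plane. A point $x\in E$ is a *cone point* if some plane $L\ni x$ satisfies $\operatorname{dist}(y,L)=o(|y-x|)$ as $y\to x$ in $E$.

The Hausdorff content $\mathcal H(A)$ is the infimum of $\sum r(B_i)^d$ over covers of $A$ by balls. It is an outer measure with the same null sets as $\mathcal H^d$.

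We recall Hyde's modified content [Hy, HV]. Let $x\in E$ and $F=E\cap B(x,r)$. A cover of $F$ by balls $B'$ of bounded radii is *good* if, for all $y\in F$ and $0<s<r$,

$$\sum_{B'\cap F\cap B(y,s)\ne\emptyset}r(B')^d\ge c_1s^d,\tag{G1}$$

$$\sum_{B'\cap F\cap B(y,s)\ne\emptyset,\ r(B')\le s}r(B')^d\le c_2s^d.\tag{G2}$$

We allow any $0<c_1\le4^{-d}$ and $c_2\ge18^d$, which includes the values fixed in [Hy, §2]. For $A\subset F$, let $\mathcal M(A)$ be the infimum of $\sum_{B'\cap A\neq\emptyset}r(B')^d$ over good covers of $F$.

For a plane $L$, put $A_t=\{y\in F:\operatorname{dist}(y,L)>tr\}$. The coefficients of Hyde, of Jones, and of Azzam–Schul [AS] are, respectively,

$$\beta_p(x,r)=\inf_L\Big(r^{-d}\int_0^1\mathcal M(A_t)\,t^{p-1}dt\Big)^{1/p}\qquad(1\le p<\infty),$$

$$\beta_\infty(x,r)=\inf_L\,\sup_{y\in F}\frac{\operatorname{dist}(y,L)}r,$$

$$b(x,r)=\inf_L b(x,r,L),\qquad b(x,r,L)=r^{-d}\int_0^1\mathcal H(A_t)\,dt.$$

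In [HV], $\beta_p$ and $b$ are written $\beta_E^{d,p}$ and $\overline\beta{}_E^{d,1}$.

### Results

**Theorem.** *Let $1\le p\le\infty$, and consider the following conditions on $x\in E$.*

- **(a)** *$x$ is a cone point.*
- **(b)** *$\int_0^1\beta_p(x,r)^2\,dr/r<\infty$.*
- **(c)** *$\beta_\infty(x,r)\to0$ as $r\to0$, and $\int_0^1b(x,r)^2\,dr/r<\infty$.*

*Then (b) implies (c) everywhere, and (c) implies (a) $\mathcal H^d$-almost everywhere. If $d/2-d/p<1$, then (a) implies (b) $\mathcal H^d$-almost everywhere.*

**Proposition.** *If $d/2-d/p\ge1$, there is a compact $E$ with $0<\mathcal H^d(E)<\infty$ almost every point of which satisfies (a) but not (b).*

Put $p(d)=2d/(d-2)$ for $d\ge3$ and $p(d)=\infty$ for $d\le2$. The main theorem of Hyde and Villa [HV, Theorem A] asserts that (a) and (b) are equivalent almost everywhere for $1\le p\le p(d)$. Their proof that (a) implies (b) assumes $p<p(d)$; see [HV, Proposition 4.1].

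Our Theorem covers every $p<p(d)$, and also the endpoint when $d=1$. At the endpoint with $d\ge2$ it proves one implication, and the Proposition shows that the other is false. So we prove every case of their statement that is true. Their separate theorem on paraboloid points is not treated here.

### Previous work

Bishop and Jones [BJ] proved the characterisation for planar Jordan curves, and Villa [Vi] for lower content regular sets. For arbitrary sets, the only proof I know is that of [HV].

- For sufficiency, [HV] uses Christ–David cubes, an iterated stopping-time decomposition with a packing estimate, angle estimates from [Hy], and the David–Toro parametrisation theorem [DT].
- For necessity, it uses an auxiliary lower regular set, change-of-set lemmas from [Hy] and [AS], two Whitney sums, and Dorronsoro's theorem [Do].

The rectifiability theorems for measures [AT, ENV] do not give a simple alternative. Their proofs are long, and their analogues for $p<2$ are false [To].

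### What is new

None of the results just listed is assumed below. There are three simplifications.

1. The parametrisation theorem is replaced by a direct computation with one pair of points (Lemma 1). No surface is constructed.
2. We stop only once, at balls where $E$ has small content. Before that scale, Chebyshev's inequality controls the planes. This is also why the weaker condition (c) suffices.
3. For necessity, one greedy cover bounds $\beta_p$ by the affine approximation errors of two Lipschitz functions. A short Plancherel argument handles both.

The proof of the Theorem assumes only the $5r$-covering lemma, Lipschitz extension, the Lebesgue density theorem, the Sobolev embedding, and the theorems of Rademacher, Tychonoff and Plancherel. The set $E$ need not be measurable.

Several ideas are borrowed. Averaged projections and their quadratic distortion come from the Reifenberg method, as in [DT]. Naber [Na] composes projections from small scales to large, using approximating manifolds. Stopping at low density is familiar from [AT, ENV]. The density-point argument in §4 and the graph through the cone points in §5 follow [Vi, HV]. A Plancherel proof of Dorronsoro's theorem for $p=2$ is well known; see [Az].

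Implicit constants depend only on $n$, $p$ and $c_1$. We only ever compare $\beta_p(x,\cdot)$ with measurable functions, so (b) may be read with either the upper or the lower integral.

## 2. Proof that (b) implies (c)

If $B(z,s)\subset B(x,r)$, the definitions give

$$b(z,s)\le(r/s)^{d+1}b(x,r),\qquad\beta_\infty(z,s)\le(r/s)\beta_\infty(x,r).\tag{1}$$

We claim that on every ball

$$b\le2\beta_p,\qquad\beta_\infty^{1+d/p}\lesssim\beta_p.\tag{2}$$

This is clear for $p=\infty$, so let $p<\infty$. Since $\mathcal H(A_t)\le\min(r^d,\mathcal M(A_t))$, we have $b\le\tau+\tau^{1-p}\beta_p^p$ for all $\tau>0$. Letting $\tau\downarrow\beta_p$ gives the first inequality.

If $0<2\tau<\beta_\infty$, then for every $L$ some $y\in F$ has $\operatorname{dist}(y,L)>2\tau r$. For $t\le\tau$ the set $A_t$ contains $F\cap B(y,\tau r)$, so $\mathcal M(A_t)\ge c_1(\tau r)^d$ by (G1). Hence $\beta_p^p\ge c_1\tau^{d+p}/p$, which gives the second inequality.

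By (2), condition (b) makes both $b^2$ and $\beta_\infty^{2+2d/p}$ integrable against $dr/r$. By (1), the latter forces $\beta_\infty(x,r)\to0$. ∎

## 3. Two geometric lemmas

Write $r_k=2^{-k}$, and $P^\perp=I-P$ for a linear projection $P$.

**Lemma 1 (flattening).** *Let $\delta>0$ be small enough in terms of $n$, and let $B(0,1)\supset K_0\supset K_1\supset\cdots$. For each $k$ and $x\in K_k$, let $\pi_{k,x}$ be the orthogonal projection onto a plane, and let $\alpha_k(x)\ge0$. Assume:*

- (i) $|\pi_{k,x}(x)-x|\le\delta r_k$;
- (ii) $|\pi_{j,z}-\pi_{k,x}|\le\alpha_k(x)r_k$ *on $B(x,6r_k)$, whenever $j\in\{k,k+1\}$ and $z\in K_j\cap B(x,6r_k)$;*
- (iii) $\sum_{k:\,x\in K_k}\alpha_k(x)^2\le\delta^2$.

*Put $s(x)=\inf\{r_k:x\in K_k\}$. Then there is a map $\Phi:K_0\to\overline{D(0,2)}$ such that*

$$\tfrac12|x-y|\le|\Phi(x)-\Phi(y)|\le2|x-y|\quad\text{whenever }|x-y|\ge\max(s(x),s(y)).\tag{3}$$

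*Proof.* Let $P_{k,x}$ be the linear part of $\pi_{k,x}$. In the situation of (ii) we have $\|P_{j,z}-P_{k,x}\|\le\alpha_k(x)$.

**Moving one point.** Let $X_k$ be a maximal $r_k$-separated subset of $K_k$. The functions $\max(0,3-|\cdot-z|/r_k)$, $z\in X_k$, have bounded overlap. Their sum is at least $1$ on the $r_k$-neighbourhood of $K_k$. Dividing by this sum gives a partition of unity $(\theta_z)$ on that neighbourhood, with Lipschitz constants $\lesssim1/r_k$.

Fix $N$. For $x\in K_0$ set $x_{N+1}=x$. For $k=N,\dots,0$ in turn, define

$$x_k=\sum_{z\in X_k}\theta_z(x_{k+1})\,\pi_{k,z}(x_{k+1})\ \text{ if }x\in K_k,\qquad x_k=x\ \text{ otherwise}.$$

For $x\in K_k$ and $k\le N$, this is well defined and

$$|x_k-\pi_{k,x}(x_{k+1})|\le\alpha_k(x)r_k,\qquad|x_k-x|\le4\delta r_k.\tag{4}$$

Indeed, by downward induction $|x_{k+1}-x|\le2\delta r_k<r_k$, so (ii) gives the first inequality. Then (i) gives $|x_k-x|\le\delta r_k+|x_{k+1}-x|+\delta r_k\le4\delta r_k$.

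**Moving a chord.** Let $x\ne y$ be as in (3), and put $\ell=|x-y|$. Choose $m\ge0$ with $r_m\le\ell<2r_m$. Then $x,y\in K_m$. Take $N\ge m$, and write $v_k=y_k-x_k$ and $\alpha_k=\alpha_k(x)$. By (4),

$$\big||v_k|-\ell\big|\le8\delta\ell\qquad(k=m,\ m+1).\tag{5}$$

For $k\le m$ and $z\in X_k$, put $\lambda_z=\theta_z(y_{k+1})$ and $\mu_z=\theta_z(y_{k+1})-\theta_z(x_{k+1})$. Then

$$v_k=\sum_z\lambda_zP_{k,z}v_{k+1}+\sum_z\mu_z\,\pi_{k,z}(x_{k+1}).$$

Only points $z\in B(x,6r_k)$ contribute, and

$$\sum\lambda_z=1,\qquad\sum\mu_z=0,\qquad\sum|\mu_z|\lesssim|v_{k+1}|/r_k.$$

Since $\sum\mu_z=0$, we may subtract any fixed vector from the points $\pi_{k,z}(x_{k+1})$ in the second sum. We do this in two ways.

First subtract $\pi_{k,x}(x_{k+1})$. By (ii), $|v_k-P_{k,x}v_{k+1}|\lesssim\alpha_k|v_{k+1}|$. So the chord is now nearly parallel to the current plane:

$$|P_{k,x}^\perp v_k|\lesssim\alpha_k|v_{k+1}|\qquad(k\le m).\tag{6}$$

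Next subtract $x_{k+1}$. This writes the change in the chord as a sum of normal vectors:

$$v_k-v_{k+1}=\sum_zw_z,\qquad w_z=-\lambda_zP_{k,z}^\perp v_{k+1}+\mu_z\big(\pi_{k,z}(x_{k+1})-x_{k+1}\big)\in\ker P_{k,z}.$$

Let $k<m$, and suppose that $|v_{k+1}|,|v_{k+2}|\le2\ell$. Put $\gamma_k=\alpha_k+\alpha_{k+1}$. Apply (6) and (4) at level $k+1$, and use (ii) to pass from $\pi_{k+1,x}$ to $\pi_{k,z}$. For each contributing $z$ this gives

$$|P_{k,z}^\perp v_{k+1}|\lesssim\gamma_k\ell,\qquad|\pi_{k,z}(x_{k+1})-x_{k+1}|\lesssim\gamma_kr_k.$$

Hence $\sum|w_z|\lesssim\gamma_k\ell$. Because $w_z\in\ker P_{k,z}$, the length changes only to second order:

$$\big||v_k|^2-|v_{k+1}|^2\big|\le2\sum_z|P_{k,z}^\perp v_{k+1}|\,|w_z|+\Big(\sum_z|w_z|\Big)^2\lesssim\gamma_k^2\ell^2.$$

Start from (5) and sum these estimates downwards, using (iii). We obtain $\big||v_k|^2-\ell^2\big|\le C\delta\ell^2$ with $C=C(n)$. For small $\delta$ this preserves the assumption $|v_k|\le2\ell$, so the estimate holds down to $k=0$.

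**The map.** Fix $x^*\in K_0$, put $P=P_{0,x^*}$, and identify the range of $P$ with $\mathbb R^d$. By (6) and (ii), $|P^\perp v_0|\lesssim\delta\ell$. Thus the map $\Phi_N(x)=Px_0$ satisfies (3) for each given pair once $N$ is large. It takes values in $\overline{D(0,2)}$ by (4). Let $\Phi$ be a cluster point of $(\Phi_N)$ in the compact product space $\overline{D(0,2)}^{K_0}$. ∎

**Lemma 2 (two planes).** *Let $F\subset B(x,r)$ satisfy $\mathcal H(F)\ge\kappa r^d$, where $\kappa>0$. Suppose $F$ lies within $\tau r$ of each of two planes. Then the orthogonal projections $\pi,\pi'$ onto these planes satisfy $|\pi-\pi'|\le C(n,\kappa)\tau r$ on $B(x,r)$.*

*Proof.* Take $B(x,r)=B(0,1)$, and let constants depend on $\kappa$. The part of the ball within $\eta$ of an affine subspace of dimension less than $d$ has content $O(\eta)$. So we can choose $y_0,\dots,y_d\in F$, each at distance $\gtrsim1$ from the affine span of its predecessors.

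Let $Q$ be the orthogonal projection onto the span of the vectors $y_i-y_0$, and let $P,P'$ be the linear parts of $\pi,\pi'$. A unit vector in this span is a combination of the $y_i-y_0$ with bounded coefficients. Since $|P^\perp(y_i-y_0)|\le2\tau$, we get $\|P^\perp Q\|\lesssim\tau$.

The ranks are equal, so $\|P-Q\|=\|P^\perp Q\|$; both are the sine of the largest principal angle. The same holds for $P'$, and hence $\|P-P'\|\lesssim\tau$. Finally, $|\pi(y_0)-\pi'(y_0)|\le2\tau$. ∎

## 4. Proof that (c) implies (a)

Fix a small $\varepsilon=\varepsilon(n)>0$. For $R>0$, let $Z$ be the set of points of $E$ that satisfy (c), are not cone points, and have

$$\beta_\infty(x,r)<\varepsilon\ \text{ for }r\le44R,\qquad\int_0^{44R}b(x,r)^2\frac{dr}r\le\varepsilon^2.$$

Countably many such sets cover the points where (c) holds and (a) fails. It suffices to prove

$$\mathcal H(Z\cap B)\le\tfrac12r(B)^d\quad\text{for every ball }B\text{ with }r(B)\le R.\tag{7}$$

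Indeed, let $Z'$ be the part of $Z$ in a ball of radius $R$. Then $\mathcal H(Z')<R^d$, so nearly optimal covers of $Z'$ use only radii below $R$. Applying (7) to their balls gives $\mathcal H(Z')\le\frac12\mathcal H(Z')$, so $Z'$ is null.

To prove (7), rescale so that $B=B(0,1)$ and $R\ge1$. Put $\kappa=5^{-d}/2$ and

$$K_k=\{x\in Z\cap B:\ \mathcal H(E\cap B(x,10r_j))\ge\kappa r_j^d\ \text{ for }0\le j\le k\}.$$

We may assume $\mathcal H(Z\cap B)\ge\kappa$, and then $K_0=Z\cap B$.

**Lemma 1 applies.** For $x\in K_k$, choose a plane $L_{k,x}$ with

$$b(x,16r_k,L_{k,x})\le b(x,16r_k)+\varepsilon r_k,$$

and let $\pi_{k,x}$ be the projection onto it. Put $a_k(x)=b(x,22r_k)+\varepsilon r_k$. By (1), $\sum_ka_k(x)^2\lesssim\varepsilon^2$.

Let $j,z$ be as in (ii). The set $E\cap B(z,10r_j)$ has content at least $\kappa r_j^d$ and lies in both $B(x,16r_k)$ and $B(z,16r_j)$. By (1),

$$b(x,16r_k,L_{k,x})+b(z,16r_j,L_{j,z})\lesssim a_k(x).$$

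Remove from this set the points farther than $Ca_k(x)r_k$ from $L_{k,x}$ or from $L_{j,z}$. For a large $C=C(n)$ and small $\varepsilon$, Chebyshev's inequality shows that they have content at most $\kappa r_j^d/2$. The remaining set $F$ therefore has content at least $\kappa r_j^d/2$. Lemma 2 in $B(x,16r_k)$ gives (ii) with $\alpha_k=C'a_k$.

Now take $z=x$ and $j=k$. Then $F$ lies within $O(\varepsilon r_k)$ both of $L_{k,x}$ and of a plane witnessing $\beta_\infty(x,16r_k)<\varepsilon$. The second plane passes within $16\varepsilon r_k$ of $x$. So Lemma 2 gives $\operatorname{dist}(x,L_{k,x})\lesssim\varepsilon r_k$.

Thus (i)–(iii) hold with $\delta\lesssim\varepsilon$. Let $s$ and $\Phi$ be as in Lemma 1.

**The set $\{s>0\}$ has content at most $1/2$.** If $s(x)=r_k$, then $x\in K_k\setminus K_{k+1}$, so

$$\mathcal H(E\cap B(x,5s(x)))\le\kappa s(x)^d.$$

By the $5r$-covering lemma, there are points $x_i\in\{s>0\}$ such that the balls $B(x_i,s(x_i))$ are disjoint and their fivefold enlargements cover $\{s>0\}$. By (3), the discs $D(\Phi(x_i),s(x_i)/2)$ are disjoint. They lie in $D(0,5/2)$, so $\sum s(x_i)^d\le5^d$. Therefore $\mathcal H(\{s>0\})\le5^d\kappa=1/2$.

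**The set $\{s=0\}$ is null.** On this set $\Phi$ is bi-Lipschitz. Let $A\subset\mathbb R^d$ be its image, and extend the inverse to a Lipschitz map $g:\mathbb R^d\to\mathbb R^n$. If $A$ is not null, some $u\in A$ is both a density point of $\overline A$ and a point of differentiability of $g$.

Put $x=g(u)$, and let $T$ be the derivative of $g$ at $u$. Since $\operatorname{dist}(u+v,A)=o(|v|)$ as $v\to0$, we have

$$|Tv|\ge|v|/2,\qquad\operatorname{dist}(x+Tv,E)=o(|v|).$$

So $L=x+T(\mathbb R^d)$ is a plane, and $L\cap B(x,r)$ lies within $o(r)$ of $E$.

By (c), there are planes $L_r$ such that $E\cap B(x,2r)$ lies within $o(r)$ of $L_r$. Then $L\cap B(x,r)$, which has content $r^d$, also lies within $o(r)$ of $L_r$. By Lemma 2, the projections onto $L$ and $L_r$ differ by $o(r)$ on $B(x,r)$. Hence $E\cap B(x,r)$ lies within $o(r)$ of $L$.

Thus $x$ is a cone point, contradicting $x\in Z$. So $A$ is null, and so is $g(A)=\{s=0\}$. This proves (7). ∎

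## 5. Proof that (a) implies (b)

Assume $d/2-d/p<1$. For a Lipschitz map $f$ on $\mathbb R^d$, put

$$\Omega_f(u,r)=r^{-1}\inf_{a\text{ affine}}\|f(u+r\,\cdot)-a\|_{L^p(D(0,1))}.$$

We first prove the form of Dorronsoro's theorem [Do] that we need.

**Lemma 3.** *For almost every $u$, $\int_0^1\Omega_f(u,r)^2\,dr/r<\infty$.*

*Proof.* We may assume that $f$ is real-valued and compactly supported. Choose $\nu\in(0,1)$ with $\nu>d/2-d/p$, so that $H^\nu(\mathbb R^d)$ embeds in $L^p(D(0,1))$. Fix $\phi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $D(0,1)$. Define $f_r$ by $\widehat{f_r}=\hat f\,\mathbf 1_{|\xi|\le1/r}$, and set

$$g_{u,r}(z)=\phi(z)\big(f(u+rz)-f_r(u)-r\nabla f_r(u)\cdot z\big).$$

Then $r\,\Omega_f(u,r)\lesssim\|g_{u,r}\|_{H^\nu}$. The Fourier transform of $g_{u,r}(z)$ in $u$ is $\hat f(\xi)\,m_{r\xi}(z)$, where

$$m_\xi(z)=\phi(z)\big(e^{i\xi\cdot z}-\mathbf 1_{|\xi|\le1}(1+i\xi\cdot z)\big).$$

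Using Taylor's formula when $|\xi|\le1$, we have

$$\|m_\xi\|_{H^\nu}\le\|m_\xi\|_{L^2}^{1-\nu}\|m_\xi\|_{H^1}^\nu\lesssim\min(|\xi|^2,|\xi|^\nu).$$

Since $\nu<1$, Plancherel's theorem in $u$ gives

$$\int_0^\infty\!\!\int\Omega_f(u,r)^2\,du\,\frac{dr}r\lesssim\int|\hat f(\xi)|^2\int_0^\infty\min(|r\xi|^4,|r\xi|^{2\nu})\frac{dr}{r^3}\,d\xi\lesssim\|\nabla f\|_2^2<\infty.\qquad∎$$

**Reduction to a graph.** Approximate the tangent directions by a countable dense family. This splits the cone points into countably many sets $K$ of the following kind. There are $R>\operatorname{diam}K$ and orthonormal coordinates $y=(y',y'')\in\mathbb R^d\times\mathbb R^{n-d}$ such that

$$|y''-z''|\le\tfrac1{24}|y'-z'|\qquad(z\in K,\ y\in E,\ |y-z|<2R).\tag{8}$$

So $K$ is a graph over $G=\{z':z\in K\}$. Extend the graphing function to a map $f$ on $\mathbb R^d$ with Lipschitz constant $\lesssim1$, and put $h=\operatorname{dist}(\cdot,G)$. We will show that

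$$\beta_p(x,r)\lesssim\Omega_f(x',3r)+\Omega_h(x',3r)\tag{9}$$

whenever $x\in K$, $r<R$, and $\overline G$ fills at least half of $D(x',3r)$.

This suffices. By the density theorem, (9) holds for almost every $x'\in G$ and all small $r$. For other $r$ we have $\beta_p\le1$, because $\{B(x,r)\}$ is a good cover. Lemma 3 then gives (b) for almost every $x'\in G$, and the graph map preserves null sets.

To prove (9), rescale so that $B(x,r)=B(0,1)$, and put $F=E\cap B(0,1)$. Write $\|\cdot\|$ for the norm of $L^p(D(0,3))$. Let $a$ be a best affine approximation to $f$ in this norm, and let $L$ be its graph. Since $f(0)=0$, we have $\|a\|\le2\|f\|\lesssim1$, so $|\nabla a|\lesssim1$.

By (8), $|y''-f(y')|\le Ch(y')$ for $y\in F$, with a constant $C\ge1$. Hence

$$\operatorname{dist}(y,L)\le w(y')\ \text{ for }y\in F,\qquad\text{where }w=|f-a|+Ch.$$

The function $w$ has Lipschitz constant $\Lambda\lesssim1$.

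Every affine function $\tilde a$ satisfies $|\tilde a|\gtrsim\|\tilde a\|$ on three quarters of $D(0,3)$, while $h$ vanishes on half of it. So $\|\tilde a\|\lesssim\|h-\tilde a\|$, and therefore $\|h\|\lesssim\Omega_h(0,3)$. It remains to prove $\beta_p(0,1)\lesssim\|w\|$. This is immediate for $p=\infty$, so let $p<\infty$.

**A good cover.** Fix $0<t<1$, and put $\eta=t/(1+20\Lambda)$ and $\rho=h+\eta$. Successively choose $u_j$ to maximise $\rho$ on

$$\overline{D(0,1)}\setminus\bigcup_{i<j}D(u_i,2\rho_i),\qquad\text{where }\rho_i=\rho(u_i).$$

The discs $D_j=D(u_j,\rho_j)$ are disjoint, lie in $D(0,3)$, and have radii at least $\eta$. So the process stops, and the discs $2D_j$ cover $\overline{D(0,1)}$.

Pick $z_j\in K$ with $|z_j'-u_j|<\rho_j$, and let $B_j=B(z_j,8\rho_j)$. By (8), these balls cover $F$. To check that the cover is good, let $y\in F$ and $0<s<1$.

For (G2), suppose that $B_j$ meets $B(y,s)$ and $8\rho_j\le s$. Then $D_j\subset D(y',s+10\rho_j)\subset D(y',9s/4)$. By disjointness, the sum of $(8\rho_j)^d$ over these $j$ is at most $(18s)^d$.

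For (G1), put $\tau=s/2$ and $q=(1-\tau)y$, so that $B(q,\tau)\subset B(0,1)\cap B(y,s)$. Consider the $j$ for which $2D_j$ meets $D(q',\tau/8)$. These discs cover $D(q',\tau/8)$, so the sum of $(8\rho_j)^d$ over these $j$ is at least $(s/4)^d$. We need only show that each such $B_j$ meets $F\cap B(y,s)$.

With $M=\max(4\rho_j,\tau)$, we have $|z_j'-q'|<3\rho_j+\tau/8\le7M/8$, and so $|z_j'-y'|<2M$. Applying (8) at $z_j$ and at $0$ gives

$$|z_j''-q''|\le|z_j''-y''|+\tau|y''|\le(2M+\tau)/24\le M/8.$$

Thus $|z_j-q|<M$. If $M=\tau$, then $z_j\in F\cap B(y,s)$. Otherwise $|z_j-y|<M+\tau\le8\rho_j$, so $y\in B_j$. This proves (G1).

**The cost of the cover.** Suppose that $B_j$ contains a point $y\in A_t$, so that $w(y')>t$. We claim that $w\ge\eta/2$ on $\frac14D_j$.

- If $h(u_j)\ge\eta$, then $h(u_j)\ge\rho_j/2$. So $w\ge h\ge\rho_j/4\ge\eta/2$ on $\frac14D_j$.
- Otherwise $\rho_j<2\eta$, so $D_j\subset D(y',20\eta)$. There $w>t-20\Lambda\eta=\eta$.

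Since the discs are disjoint,

$$\mathcal M(A_t)\le\sum_{B_j\cap A_t\ne\emptyset}(8\rho_j)^d\lesssim\Big|\Big\{u\in D(0,3):w(u)\ge\frac t{2+40\Lambda}\Big\}\Big|.$$

Integrating against $t^{p-1}dt$ gives $\beta_p(0,1)\lesssim\|w\|$. This proves (9) and completes the proof of the Theorem. ∎

## 6. Sharpness: proof of the Proposition

This section is not needed for the Theorem. Fang [Fa] showed earlier that $\beta_\infty$ is unsuitable in higher dimensions; the example below also reaches the critical exponent.

The hypothesis says that $2+2d/p\le d$, so $d\ge2$. Since $\beta_\infty\le1$, (2) gives $\beta_p^2\gtrsim\beta_\infty^d$. It is therefore enough to make $\int_0^1\beta_\infty^d\,dr/r$ diverge.

Choose integers $m_j\ge2$ with $m_j^d$ comparable to $j\log^2(j+1)$. Then

$$\sum m_j^{-d}<\infty,\qquad\sum m_j^{-d}\log m_j=\infty.$$

Put $\ell_0=1$, $\ell_j=\ell_{j-1}/m_j$ and $\Gamma_j=\ell_{j-1}\mathbb Z^d\cap[0,1]^d$. Define the compact set

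$$E=\big([0,1]^d\times\{0\}\big)\cup\bigcup_{j\ge1}\big(\Gamma_j\times\{\ell_j\}\big)\subset\mathbb R^{d+1}\subset\mathbb R^n.$$

It is a $d$-cube together with countably many points. Let $x=(u,0)$, with $u$ uniformly distributed in $[0,1]^d$.

For each $M$, the probability that $\operatorname{dist}(u,\Gamma_j)\le M\ell_j$ is $O(M^dm_j^{-d})$. By the Borel–Cantelli lemma, $\operatorname{dist}(u,\Gamma_j)/\ell_j\to\infty$ almost surely. So $x$ is almost surely a cone point.

Write $u=\sum_j\ell_j\omega_j$ with independent uniform digits $\omega_j\in\{0,\dots,m_j-1\}^d$. Put

$$N_j=1+\|\omega_j\|_\infty,\qquad z_j=\Big(\sum_{i<j}\ell_i\omega_i,\,0\Big),\qquad R_j=(d+1)N_j\ell_j.$$

The $d+2$ points $z_j,\ z_j+\ell_je_1,\dots,z_j+\ell_je_{d+1}$ lie in $E\cap B(x,R_j)$. Every plane is at distance $\gtrsim\ell_j$ from one of them. Hence $\beta_\infty(x,r)\gtrsim1/N_j$ for $R_j<r<2R_j$. Since $R_{j+2}\le R_j/2$, each $r$ lies in at most two of these intervals. So it suffices to show that $\sum N_j^{-d}=\infty$ almost surely.

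For $1\le k\le m_j$ we have $\mathbb P(N_j=k)\ge k^{d-1}m_j^{-d}$, so $\mathbb E N_j^{-d}\ge m_j^{-d}\log m_j$. Independence and the bound $e^{-t}\le1-t/2$ on $[0,1]$ give

$$\mathbb E\exp\Big(-\sum_jN_j^{-d}\Big)\le\prod_j\Big(1-\tfrac12\mathbb EN_j^{-d}\Big)=0.$$

Thus (b) fails almost surely. ∎

## References

- [AS] J. Azzam and R. Schul, *An analyst's traveling salesman theorem for sets of dimension larger than one*, Math. Ann. 370 (2018).
- [AT] J. Azzam and X. Tolsa, *Characterization of $n$-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal. 25 (2015).
- [Az] J. Azzam, *Bi-Lipschitz parts of quasisymmetric mappings*, arXiv:1308.0558.
- [BJ] C. Bishop and P. Jones, *Harmonic measure, $L^2$ estimates and the Schwarzian derivative*, J. Anal. Math. 62 (1994).
- [Do] J. Dorronsoro, *A characterization of potential spaces*, Proc. Amer. Math. Soc. 95 (1985).
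- [DT] G. David and T. Toro, *Reifenberg parameterizations for sets with holes*, Mem. Amer. Math. Soc. 215 (2012).
- [ENV] N. Edelen, A. Naber and D. Valtorta, *Quantitative Reifenberg theorem for measures*, arXiv:1612.08052.
- [Fa] X. Fang, *The Cauchy integral of Calderón and analytic capacity*, Ph.D. thesis, Yale University, 1990.
- [HV] M. Hyde and M. Villa, *Cone and paraboloid points of arbitrary subsets of Euclidean space*, arXiv:2103.01789.
- [Hy] M. Hyde, *A $d$-dimensional Analyst's Travelling Salesman Theorem for general sets in $\mathbb R^n$*, arXiv:2006.16677.
- [Na] A. Naber, *Lecture notes on rectifiable Reifenberg for measures*, arXiv:1812.07564.
- [To] X. Tolsa, *Rectifiability of measures and the $\beta_p$ coefficients*, Publ. Mat. 63 (2019).
- [Vi] M. Villa, *Tangent points of lower content $d$-regular sets and $\beta$ numbers*, arXiv:1712.02823.
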